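\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Prm}{\mathrm P}
\newcommand{\GIG}{\mathrm{GIG}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title[The converse Matsumoto--Yor problem]{The converse Matsumoto--Yor problem and its Yang--Baxter extension on Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
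The map $(x,y)\mapsto((x+y)^{-1},\,x^{-1}-(x+y)^{-1})$ preserves the independence of suitable GIG and Wishart matrices. The converse was known only for laws with positive continuous densities. For the Yang--Baxter extension of this map, it was known only for real matrices with positive, twice differentiable densities. We solve both converse problems on the cone of any Euclidean Jordan algebra, with no hypothesis on the laws.

The solutions of the first problem are indexed by Jordan subalgebras. Those of the second are indexed by Jordan triple subsystems, and they include singular laws carried by hyperbolic spaces and other symmetric spaces. The proofs use a regularity theorem for independence preserving maps in arbitrary dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and literature}
Let $F$ be a map which sends pairs to pairs. A \emph{solution for $F$} will mean a pair $(X,Y)$ of independent random variables such that $(U,V)=F(X,Y)$ also has independent components.

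Equip the cone $S_r^+(\R)$ of positive definite matrices with the pairing $\langle a,x\rangle=\Tr(ax)$ and the measure $\mu(dx)=\det(x)^{-(r+1)/2}dx$. For $a,b$ in the cone, the generalized inverse Gaussian and Wishart laws are
\begin{equation}\label{eq:laws}
\begin{aligned}
\GIG(\lambda;a,b)(dx)&\ \propto\ \det(x)^\lambda e^{-\langle a,x\rangle-\langle b,x^{-1}\rangle}\mu(dx),&&\lambda\in\R,\\
\gamma(\lambda;a)(dx)&\ \propto\ \det(x)^\lambda e^{-\langle a,x\rangle}\mu(dx),&&\lambda>\tfrac{r-1}2 .
\end{aligned}
\end{equation}
Their work on the geometric $2M-X$ theorem \cite{MY01} led Hiroyuki Matsumoto and Marc Yor to a family of solutions for
\begin{equation}\label{eq:F0}
F_0(x,y)=\big((x+y)^{-1},\ x^{-1}-(x+y)^{-1}\big),
\end{equation}
and they asked whether there are others. G\'erard Letac and Jacek Weso{\l}owski settled the scalar case by means of Laplace transforms.

\begin{thm}[Letac--Weso{\l}owski \cite{LW00}]
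For $r=1$, two independent non-constant positive variables form a solution for $F_0$ if and only if $X\sim\GIG(-\lambda;a,b)$ and $Y\sim\gamma(\lambda;a)$ for some $\lambda,a,b>0$.
\end{thm}

These laws remain solutions when $r\ge2$. The converse, however, has only been reached through a functional equation for densities. The densities are assumed positive and $C^2$ in \cite{LW00}, and positive and differentiable in \cite{We02}. The best result we know is due to Bartosz Ko{\l}odziejek.

\begin{thm}[Ko{\l}odziejek \cite{Ko17}]\label{thm:Ko}
Let $(X,Y)$ be a solution for $F_0$ on an irreducible symmetric cone. If $X$ and $Y$ have continuous, strictly positive densities, then $X\sim\GIG(-\lambda;a,b)$ and $Y\sim\gamma(\lambda;a)$ for some $\lambda,a,b$.
\end{thm}

David Croydon and Makiko Sasada \cite{CS20} met a deformation of $F_0$ while looking for invariant measures of discrete KdV equations. It is a Yang--Baxter map \cite{SU24}. For distinct $\alpha,\beta\ge0$, its matrix version \cite{LW24} is
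\[
\phi^{(\alpha,\beta)}(x,y)=\big(y(I+\alpha xy)^{-1}(I+\beta xy),\ x(I+\beta yx)^{-1}(I+\alpha yx)\big).
\]
Croydon and Sasada conjectured that the non-constant scalar solutions are GIG pairs. This was proved for smooth densities in \cite{BN21} and in general in \cite{LW24}. The matrix case was recently treated by Letac, Mauro Piccioni and Weso{\l}owski.

\begin{thm}[Letac--Piccioni--Weso{\l}owski \cite{LPW26}]\label{thm:LPW}
Let $(X,Y)$ be a solution for $\phi^{(\alpha,\beta)}$ on $S_r^+(\R)$, where $\alpha,\beta>0$ are distinct. If $X$ and $Y$ have strictly positive, twice differentiable densities, then $X\sim\GIG(\lambda;\alpha a,b)$ and $Y\sim\GIG(\lambda;\beta b,a)$ for some $\lambda,a,b$.
\end{thm}

The same paper asks how to extend the map, the independence property and the characterization to all symmetric cones.

\subsection{The problem and our contributions}
We determine all solutions for $F_0$ and for $\phi^{(\alpha,\beta)}$, on every symmetric cone, without assuming densities, moments or non-degeneracy. The answers are Theorems \ref{thm:MY} and \ref{thm:YB}. They contain Theorems \ref{thm:Ko} and \ref{thm:LPW}, and they answer the question of \cite{LPW26}.

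The two maps behave differently. For $F_0$, the density assumption can be replaced by the requirement that $X$ is not carried by an affine hyperplane. For $\phi^{(\alpha,\beta)}$ with $\alpha\beta>0$, this replacement fails already for $2\times2$ real matrices, because there are solutions with curved supports.

Reda Chhaibi and Manon Defosseux \cite{CD24} carry the Matsumoto--Yor process to Jordan algebras. They eliminate matrix products in favor of the quadratic representation $\Prm$. They then reduce their theorem to one change of variables, whose differential is again expressed through $\Prm$. That change of variables is $F_0$, up to inversions. Like them, we use $\Prm$ in place of matrix products, here for $\phi^{(\alpha,\beta)}$. While \cite{CD24} needs the determinant of the differential, we use its spectrum, first to show that all solutions are smooth on their supports (Theorem \ref{thm:reg}), and then to identify these supports.

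Several other ideas are borrowed. The description of the scalar map as a relativistic collision is due to Theodoros Kouloukas \cite{Kou17}. The link between independence preserving maps and planar webs is the subject of Yoshihiro Gyotoku's paper \cite{Gy26}. The appearance of Jordan algebras when a family of matrices and the family of their inverses are both linear goes back to \cite{Je88}. Our treatment of supports is modelled on Cartan's closed subgroup theorem, see also \cite{RSS96}. Finally, smoothing a functional equation by integration is a classical device \cite{Ja05}.

\section{Intuition and main results}

\subsection{The Yang--Baxter map as a collision}
By symmetry we may take $\alpha>\beta$. If $\beta=0$, the relation $(u,v)=\phi^{(\alpha,0)}(x,y)$ amounts to $F_0(\alpha x,y^{-1})=(u,(\alpha v)^{-1})$. If $\beta>0$, put $m_1=\sqrt\alpha$ and $m_2=\sqrt\beta$, and take
\begin{equation}\label{eq:dictionary}
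m_1x,\qquad (m_2y)^{-1},\qquad (m_1u)^{-1},\qquad m_2v
\end{equation}
as new variables $x,y,u,v$. The scalar map becomes
\begin{equation}\label{eq:scalar}
u=\frac{p^2}{x}=y\,\frac{m_1x+m_2y}{m_2x+m_1y},\qquad v=\frac{p^2}y,\qquad\text{where}\quad p^2=\frac{m_1x+m_2y}{m_1x^{-1}+m_2y^{-1}} .
\end{equation}
This is the elastic collision of two particles with masses $m_1,m_2$ and rapidities $\log x,\log y$. Each rapidity is reflected through $\log p$, the rapidity of the center of mass. For matrices the reflection reads $x\mapsto px^{-1}p$, and this expression has a meaning in any Jordan algebra.

\subsection{The two maps on a Jordan algebra}
Let $E$ be a Euclidean Jordan algebra, not necessarily simple, with product $x\cdot y$, unit $e$ and scalar product $\langle x,y\rangle=\Tr(x\cdot y)$. Our reference is \cite{FK94}. We write
\[
\Lrm(x)y=x\cdot y,\qquad \Prm(x)=2\Lrm(x)^2-\Lrm(x^2).
\]
For symmetric matrices, $x\cdot y=\frac12(xy+yx)$ and $\Prm(x)y=xyx$. Let $E_+$ be the interior of the cone of squares and $G$ the identity component of its linear automorphism group. The Riemannian metric $\langle\Prm(x)^{-1}dx,dx\rangle$ on $E_+$ is invariant under $G$ and under inversion. For an idempotent $c$, the eigenspace of $\Lrm(c)$ with eigenvalue $j$ is denoted by $E(c,j)$.

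When $E$ is simple of rank $r$, we put $\mu(dx)=\det(x)^{-\dim E/r}dx$ and keep the definitions \eqref{eq:laws}. The Wishart law then requires $\lambda>\dim E/r-1$.

Formula \eqref{eq:F0} defines $F_0$ on $E_+\times E_+$. For the second map, fix $m_1>m_2>0$.

\begin{definition}
For $x,y\in E_+$, set
\[
A=m_1x^{-1}+m_2y^{-1},\qquad B=m_1x+m_2y,
\]
and let $p=p(x,y)$ be the unique element of $E_+$ such that $\Prm(p)A=B$. The \emph{collision map} is
\[
F(x,y)=(s_px,\ s_py),\qquad\text{where}\quad s_px=\Prm(p)x^{-1}.
\]
\end{definition}

On $S_r^+(\R)$, simultaneous diagonalization and \eqref{eq:scalar} show that $F$ is $\phi^{(\alpha,\beta)}$ written in the variables \eqref{eq:dictionary}.

\subsection{The classification theorems}
In the following statements $X$ and $Y$ are arbitrary independent random variables with values in $E_+$. A subalgebra of $E$ need not contain $e$, but it always has a unit of its own.

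\begin{thm}[Main Theorem, Matsumoto--Yor map]\label{thm:MY}
The pair $(X,Y)$ is a solution for $F_0$ if and only if
\[
X=g\Big(e-c+\sum_{j=1}^lX_j\Big),\qquad Y=g\Big(y_0+\sum_{j=1}^lY_j\Big),
\]
where
\begin{enumerate}
\item $W=W_1\oplus\dots\oplus W_l$, $l\ge0$, is a subalgebra of $E$ with simple ideals $W_j$ and unit $c$;
\item $g\in G$, and $y_0$ is a constant in the open cone of $E(c,0)$;
\item the $2l$ variables $X_j,Y_j$ are independent, with $X_j\sim\GIG(-\lambda_j;a_j,b_j)$ and $Y_j\sim\gamma(\lambda_j;a_j)$ on the cone of $W_j$.
\end{enumerate}
\end{thm}

For the collision map, subalgebras are replaced by the following objects.

\begin{definition}
A linear subspace $W\subset E$ and an element $n\in E$ form an \emph{admissible pair} if
\[
W\cdot(W\cdot W)\subset W,\qquad n\cdot W=\{0\},\qquad n^2\cdot W\subset W .
\]
\end{definition}

The first condition says that $W$ is a Jordan triple subsystem. Given an admissible pair, let $\mu_\Sigma$ be the Riemannian volume of the submanifold $\Sigma=\exp W$ of $E_+$, and put
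\[
C_i=(m_i^2e+n^2)^{1/2},\qquad Z_W=\{z\in W\ ;\ w^2\cdot z=w\cdot(w\cdot z)\text{ for all }w\in W\}.
\]

\begin{thm}[Main Theorem, collision map]\label{thm:YB}
The pair $(X,Y)$ is a solution for $F$ if and only if
\[
X=\frac1{m_1}\,g\,(C_1\cdot\xi_1+n),\qquad Y=\frac1{m_2}\,g\,(C_2\cdot\xi_2-n),
\]
where $g\in G$, the pair $(W,n)$ is admissible, and $\xi_1,\xi_2$ are independent variables in $\Sigma$ whose densities with respect to $\mu_\Sigma$ are respectively proportional to
\begin{equation}\label{eq:densities}
\begin{aligned}
&\exp\big(\langle z,\log\sigma\rangle-\langle a,C_1\cdot\sigma\rangle-\langle b,C_1\cdot\sigma^{-1}\rangle\big),\\
&\exp\big(-\langle z,\log\sigma\rangle-\langle a,C_2\cdot\sigma\rangle-\langle b,C_2\cdot\sigma^{-1}\rangle\big).
\end{aligned}
\end{equation}
Here $z\in Z_W$, and $a,b\in E$ are such that both functions are integrable. The law of $(U,V)$ is then obtained by changing $(n,z)$ into $(-n,-z)$.
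\end{thm}

Any $a,b\in E_+$ are allowed, since the functions \eqref{eq:densities} then decay doubly exponentially in $\|\log\sigma\|$. The case $W=E$ of the two theorems gives the following characterizations.

\begin{corollary}\label{cor}
Let $E$ be simple.
\begin{enumerate}
\item Suppose that $X$ is not carried by an affine hyperplane of $E$. Then $(X,Y)$ is a solution for $F_0$ if and only if $X\sim\GIG(-\lambda;a,b)$ and $Y\sim\gamma(\lambda;a)$, with $a,b\in E_+$ and $\lambda>\dim E/r-1$.
\item Suppose that $(X,X^{-1})$ is not carried by an affine hyperplane of $E\times E$. Then $(X,Y)$ is a solution for $F$ if and only if $X\sim\GIG(\lambda;m_1a,m_1b)$ and $Y\sim\GIG(-\lambda;m_2a,m_2b)$, with $a,b\in E_+$ and $\lambda\in\R$.
\end{enumerate}
\end{corollary}

\subsection{A regularity theorem}
Let $M_1,\dots,M_4$ be smooth manifolds of the same dimension, and let $\Phi:(x,y)\mapsto(u,v)$ be a smooth diffeomorphism from $M_1\times M_2$ to $M_3\times M_4$. We write $\partial_xu,\partial_yu,\dots$ for the blocks of $d\Phi$, and $\partial_ux,\partial_vx,\dots$ for those of $d\Phi^{-1}$.

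\begin{definition}
The map $\Phi$ is \emph{elliptic} if, at every point, the endomorphism $\Gamma=\partial_ux\circ\partial_xu$ of $T_xM_1$ is diagonalizable with eigenvalues in $(0,1)$.
\end{definition}

\begin{thm}[Automatic regularity]\label{thm:reg}
Let $(X,Y)$ be a solution for an elliptic map. Then the supports of $X,Y,U,V$ are closed smooth submanifolds of a common dimension $k\ge0$. Each of the four laws has a smooth, strictly positive density on its support.
\end{thm}

From now on $\mu_1,\dots,\mu_4$ are the laws of $X,Y,U,V$, and $S_1,\dots,S_4$ are their supports.

\section{Comments and examples}

\subsection{The Lorentz cone}
Let $E=\R\times\R^d$, $d\ge2$, with product $(s,w)\cdot(s',w')=(ss'+w^Tw',\,sw'+s'w)$. The pair $W=\{0\}\times\R^d$, $n=0$ is admissible, and $\Sigma$ is the hyperboloid $\{x\in E_+\ ;\ \det x=1\}$. The corresponding solutions are the hyperboloid distributions of \cite{Je81}, which physicists call Maxwell--J\"uttner laws. They are singular, yet they give no mass to any affine hyperplane. For $d=2$ the algebra is that of real symmetric $2\times2$ matrices. Hence the hypothesis of Corollary \ref{cor}(1) would not suffice in Corollary \ref{cor}(2).

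One may also take for $W$ a proper subspace of $\{0\}\times\R^d$, and for $n$ a vector of $\{0\}\times\R^d$ orthogonal to $W$. The particles then carry opposite transverse momenta $\pm n$, which the collision reverses. If $W$ and $n$ are non-zero, the supports are equidistant from a totally geodesic subspace without being totally geodesic.

\subsection{Real symmetric matrices}
Jordan structures cannot be avoided even on $S_r^+(\R)$. For large $r$, complex and quaternionic Hermitian matrices and Lorentz algebras embed as subalgebras, and each of them yields solutions in Theorem \ref{thm:MY}. In Theorem \ref{thm:YB}, the pair
\[
W=\left\{\begin{pmatrix}0&w\\ w^T&0\end{pmatrix}\ ;\ w\in\R^{s\times t}\right\},\qquad n=\nu\begin{pmatrix}I_s&0\\0&-I_t\end{pmatrix}
\]
is admissible for every $\nu\in\R$. It gives solutions on the symmetric space $O(s,t)/(O(s)\times O(t))$.

\subsection{On the hypotheses}
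In Theorem \ref{thm:reg}, it would not be enough to assume that the blocks of $d\Phi$ are invertible. On the torus $\R^2/\mathbb Z^2$, consider $\Phi(x,y)=(x+y,x+My)$ with $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Let $-\theta$ be the negative eigenvalue of $M$. Centered Gaussian variables on the corresponding eigenline, with variances $\theta$ and $1$, project to a solution whose laws are singular and have full support.

As in Theorems \ref{thm:Ko} and \ref{thm:LPW}, our variables live in the open cone. Laws on its boundary are not considered.

\section{Jordan algebra computations}

We use the following standard facts \cite[Chapters II--IV]{FK94}.

\medskip\noindent{\bf The group.} The group $G$ is transitive on $E_+$, is stable under adjoints and contains $\Prm(E_+)$. For $g\in G$,
\[
(gx)^{-1}=(g^*)^{-1}x^{-1},\qquad \Prm(gx)=g\Prm(x)g^* .
\]
Hence $s_{gp}=gs_pg^{-1}$ and $s_ps_e=\Prm(p)$. The first two formulas also reduce the equation $\Prm(p)A=B$ to the case $A=e$, where it reads $p^2=B$. So $p(x,y)$ is well defined and smooth. By transitivity and the spectral theorem, any two points of $E_+$ can be moved by a single $g\in G$ to points which are diagonal in the same Jordan frame.

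\medskip\noindent{\bf Calculus.} The differential of inversion at $x$ is $-\Prm(x)^{-1}=-\Prm(x^{-1})$, and $\Prm(\exp h)=\exp(2\Lrm(h))$. We put
\[
\sh x=\tfrac12(x-x^{-1}),\qquad \ch x=\tfrac12(x+x^{-1}).
\]
The map $\sh:E_+\to E$ is a diffeomorphism, with differential $\frac12(I+\Prm(x^{-1}))$.

\medskip\noindent{\bf Peirce decomposition.} Orthogonal idempotents $c_i$ with sum $e$ give an orthogonal decomposition $E=\bigoplus_{i\le j}E_{ij}$. If $x=\sum x_ic_i$, then $\Lrm(x)$ acts on $E_{ij}$ as $\frac12(x_i+x_j)$, and $\Prm(x)$ acts as $x_ix_j$. The differential of $\exp$ at $x$ acts as the divided difference $(e^{x_i}-e^{x_j})/(x_i-x_j)$, as one sees by induction on the powers of $x$.

\begin{proposition}\label{prop:maps}
The maps $F_0$ and $F$ are elliptic involutions of $E_+\times E_+$. For each of them:
\begin{enumerate}
\item If $(X,Y)$ is a solution and $g\in G$, then $(gX,gY)$ is a solution.
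\item For fixed $y$, the map $x\mapsto v$ is a homeomorphism of $E_+$.
\end{enumerate}
In the case of $F$, the map $y\mapsto u$ is also a homeomorphism of $E_+$ for fixed $x$. Moreover, with $\Delta=m_1^2-m_2^2$,
\begin{gather}
m_1u+m_2v=B,\qquad m_1u^{-1}+m_2v^{-1}=A,\label{eq:conserved}\\
m_1u^{-1}-m_2y^{-1}=\Delta B^{-1},\qquad m_1u-m_2y=\Delta A^{-1}.\label{eq:rational}
\end{gather}
\end{proposition}

\begin{proof}
We have $F_0(gx,gy)=((g^*)^{-1}u,(g^*)^{-1}v)$. Also $p(gx,gy)=g\,p(x,y)$, so $F(gx,gy)=(gu,gv)$. This gives (1). It also reduces the involution property, \eqref{eq:conserved} and \eqref{eq:rational} to the scalar case, where they follow from \eqref{eq:F0} and \eqref{eq:scalar}. For the homeomorphisms, we may assume that the fixed variable is $e$. The three maps are then the functional calculus of
\[
\frac1{t(1+t)},\qquad t\,\frac{m_1t+m_2}{m_2t+m_1},\qquad t\,\frac{m_1+m_2t}{m_2+m_1t},
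\]
and these are monotone bijections of $(0,\infty)$.

It remains to check ellipticity. For $F_0$ we have
\begin{equation}\label{eq:dF0}
\partial_xu=\partial_yu=-\Prm(u),\qquad \partial_ux=\partial_vx=-\Prm(x).
\end{equation}
We may assume $x=e$. Then $\Gamma=\Prm((e+y)^{-1})$ is self-adjoint with eigenvalues in $(0,1)$.

For $F$, differentiating \eqref{eq:rational} gives $\partial_xu=\Delta\Prm(u)\Prm(B)^{-1}$. Since $F$ is an involution preserving $B$, also $\partial_ux=\Delta\Prm(x)\Prm(B)^{-1}$. We may assume $p=e$. This means $A=B$, that is, $m_1\sh x+m_2\sh y=0$. Then $y$, $u=x^{-1}$ and $B=m_1\ch x+m_2\ch y$ are functions of $x$, so their quadratic representations commute. Therefore
\begin{equation}\label{eq:R}
\partial_xu=\Prm(x^{-1})R,\qquad\Gamma=R^2,\qquad\text{where}\quad R=\Delta\,\Prm(B)^{-1}.
\end{equation}
The eigenvalues of $B$ are at least $m_1+m_2$. So $R$ is self-adjoint with eigenvalues in $(0,1)$.
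\end{proof}

\section{Proof of the regularity theorem}

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
Let $\Phi$ be elliptic. At each point, the four tangent spaces can be identified with one Euclidean space in such a way that
\[
d\Phi=d\Phi^{-1}=\begin{pmatrix}c&s\\ s&-c\end{pmatrix},
\]
where $c$ and $s$ are invertible and have norm less than $1$.
\end{lemma}

\begin{proof}
Use $d\Phi$ to identify $T_1\oplus T_2$ with $T_3\oplus T_4$, and let $\pi_i$ be the four projections. Thus $\Gamma=\pi_1\pi_3$ on $T_1$. Choose a scalar product on $T_1$ for which $\Gamma$ is self-adjoint, and put $c=\Gamma^{1/2}$, $s=(I-\Gamma)^{1/2}$.

The maps $\iota_3=\pi_3c^{-1}$ and $\iota_4=\pi_4s^{-1}$ satisfy $\pi_1\iota_3=c$ and $\pi_1\iota_4=s$. Hence they are isomorphisms from $T_1$ onto $T_3$ and $T_4$. The inclusion of $T_1$ is $\iota_1=\iota_3c+\iota_4s$. The map $\iota_2=\iota_3s-\iota_4c$ is injective and $\pi_1\iota_2=0$, so it is an isomorphism onto $T_2$. The $\iota_i$ are the required identifications.
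\end{proof}

In particular all the blocks are invertible, and the four variables play symmetric roles.

\subsection{The supports are submanifolds}
Since $\Phi$ is a homeomorphism, $\Phi(S_1\times S_2)=S_3\times S_4$. We work in charts. A \emph{secant} of $S_i$ at a point $x_0$ is a limit of unit vectors $(x'_j-x_j)/|x'_j-x_j|$, where $x_j\ne x'_j$ belong to $S_i$ and tend to $x_0$. Let $k_i(x_0)$ be the dimension of the span of the secants at $x_0$.

Let $\Psi(x,x',y)$ be the second component of $\Phi^{-1}(u(x,y),v(x',y))$. This smooth map sends $S_1\times S_1\times S_2$ into $S_2$, and $\Psi(x,x,y)=y$. Let $h$ be a secant of $S_1$ at $x_0$, and put $\delta_j=|x'_j-x_j|$. Locally uniformly in $y$,
\[
\Psi(x_j,x'_j,y)=y+\delta_j\,\Xi_h(y)+o(\delta_j),\qquad \Xi_h(y)=(\partial_vy\circ\partial_xv)_{(x_0,y)}\,h .
\]
By the convergence of Euler's scheme, for small $t>0$ the $\lfloor t/\delta_j\rfloor$-th iterate of $\Psi(x_j,x'_j,\cdot)$ tends to the time $t$ flow of $\Xi_h$. The set $S_2$ is closed and $-h$ is also a secant. So the local flow of $\Xi_h$ preserves $S_2$ in both time directions.

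The map $h\mapsto\Xi_h(y)$ is injective. Composing the flows of $k_1(x_0)$ independent secants, we obtain through any $y_0\in S_2$ a submanifold $N\subset S_2$ of dimension $k_1(x_0)$. Thus $k_2(y_0)\ge k_1(x_0)$. By symmetry, $k_1$ and $k_2$ are equal to the same constant $k$, and every secant of $S_2$ at $y_0$ is tangent to $N$.

Take a chart centered at $y_0$ in which $N$ is open in $\R^k\times\{0\}$. Suppose that points $(a_j,b_j)\in S_2$ with $b_j\neq0$ tend to $0$. Since $(a_j,0)\in S_2$ for large $j$, there would be a secant normal to $N$. Hence $S_2=N$ near $y_0$.

The same argument applies to the other supports. The equality $\Phi(S_1\times S_2)=S_3\times S_4$ shows that all four have dimension $k$. We record a consequence for later use:
\begin{equation}\label{eq:blocks}
\begin{gathered}
\text{each block of $d\Phi$ or $d\Phi^{-1}$ restricts to an isomorphism}\\
\text{between the tangent spaces of the corresponding supports.}
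\end{gathered}
\end{equation}
In particular $\Gamma$ preserves $T_xS_1$, and the restriction of $\Phi$ to $S_1\times S_2$ is elliptic.

\subsection{The laws have smooth densities}
There is nothing to prove if $k=0$. Otherwise we replace $M_i$ by $S_i$, so that each $\mu_i$ has full support.

Fix a point of $M_1\times M_2$, and take centered charts which realize Lemma \ref{lem:normal}. Write $\Ball(x,\eps)$ for open balls in $\R^k$. Choose $\kappa<1$ and $\rho>0$ such that, on $\Ball(0,10\rho)^2$, all blocks of $d\Phi$ and $d\Phi^{-1}$ have norm at most $\kappa$. We also require that $(x,y)\mapsto(x,u)$, and its analogues for the other mixed pairs of variables, are diffeomorphisms from this set onto their images.

Put $D=\Ball(0,\rho)$ and $\delta=(1-\kappa)\rho/2$. Then
\begin{equation}\label{eq:stable}
x\in\overline D,\ |y|\le\delta\quad\Longrightarrow\quad y,u,v\in D .
\end{equation}
Each estimate below is written for the index $1$, and holds for the other indices by symmetry. The letter $C$ denotes constants which do not depend on $\eps$.

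\medskip\noindent{\bf Step 1: Balls have at least polynomial mass.}
Let
\[
a(\eps)=\min_i\inf_{x\in\overline D}\mu_i(\Ball(x,\eps)),
\]
which is positive by full support and compactness. The map $(x,y)\mapsto(x,v)$ is open. So there is $\eta\in(0,\rho)$ such that $v(x,\Ball(0,\delta))\supset\Ball(v(x,0),\eta)$ for every $x\in\overline D$.

Fix such an $x$, and let $\eps\le\rho$. By \eqref{eq:stable}, for each $v'\in\Ball(v(x,0),\eta)$ there is $u'\in D$ such that the first component of $\Phi^{-1}(u',v')$ is $x$. This component maps $\Ball(u',\eps)\times\{v'\}$ into $\Ball(x,\kappa\eps)$. As $U$ and $V$ are independent, Fubini's theorem gives $\mu_1(\Ball(x,\kappa\eps))\ge a(\eta)a(\eps)$. Hence $a(\kappa\eps)\ge a(\eta)a(\eps)$, and by iteration
\begin{equation}\label{eq:poly}
\log a(\eps)\ge-C\big(1+\log(\rho/\eps)\big).
\end{equation}

\medskip\noindent{\bf Step 2: A sequence of good scales.}
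The function $\sum_i\int_D\log\mu_i(\Ball(x,\eps))\,dx$ is non-positive and non-decreasing in $\eps$. By \eqref{eq:poly} it is at least $-C(1+j)$ at $\eps=4^{-j}\rho$. So its increments between consecutive scales $4^{-j}\rho$ are bounded along a subsequence. Put
\[
h_i^\eps(x)=\log\big(\eps^{-k}\mu_i(\Ball(x,\eps))\big).
\]
Since the mass of a ball increases with its radius, we have found a sequence of $\eps$ tending to $0$ along which
\begin{equation}\label{eq:good}
\|h_i^{2\eps}-h_i^\eps\|_{L^1(D)}+\|h_i^{4\eps}-h_i^\eps\|_{L^1(D)}\le C,\qquad 1\le i\le4 .
\end{equation}
From here on, $\eps$ belongs to this sequence.

\medskip\noindent{\bf Step 3: Comparison with smooth functions.}
The map $\Phi$ sends $\Ball(x,\eps)\times\Ball(y,\eps)$ into $\Ball(u,2\eps)\times\Ball(v,2\eps)$, and $\Phi^{-1}$ sends the latter set into $\Ball(x,4\eps)\times\Ball(y,4\eps)$. For $x\in\overline D$ and $|y|\le\delta$, the two independence assumptions therefore give
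\begin{equation}\label{eq:approx}
h_1^\eps(x)+h_2^\eps(y)-C\ \le\ h_3^{2\eps}(u)+h_4^{2\eps}(v)\ \le\ h_1^{4\eps}(x)+h_2^{4\eps}(y)+C .
\end{equation}
Let $\omega$ be a smooth probability density with compact support in $\Ball(0,\delta)$, and set
\[
g_1^\eps(x)=\int\big[h_3^{2\eps}(u(x,y))+h_4^{2\eps}(v(x,y))-h_2^\eps(y)\big]\,\omega(y)\,dy .
\]
By \eqref{eq:good} and \eqref{eq:approx},
\begin{equation}\label{eq:sandwich}
h_1^\eps-C\le g_1^\eps\le h_1^{4\eps}+C\quad\text{on }\overline D,\qquad\text{hence}\quad\|g_1^\eps-h_1^\eps\|_{L^1(D)}\le C .
\end{equation}
Change variables from $y$ to $u$ in the first term of $g_1^\eps$, and from $y$ to $v$ in the second. By \eqref{eq:stable}, these terms become integrals over $D$ of $h_3^{2\eps}$ and $h_4^{2\eps}$ against fixed smooth kernels. Therefore
\begin{equation}\label{eq:C1}
\|g_1^\eps\|_{C^1(\overline D)}\le C(1+N_\eps),\qquad N_\eps=\sum_i\|h_i^\eps\|_{L^1(D)} .
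\end{equation}

\medskip\noindent{\bf Step 4: The quantity $N_\eps$ is bounded.}
Suppose that $N_\eps\to\infty$ along a subsequence. By \eqref{eq:C1} we may assume that each $g_i^\eps/N_\eps$ converges uniformly to a continuous function $G_i$. By \eqref{eq:sandwich}, $h_i^\eps/N_\eps\to G_i$ in $L^1(D)$, so $\sum_i\|G_i\|_{L^1(D)}=1$. Fubini's theorem gives $\int_D\exp(h_i^\eps)\le|\Ball(0,1)|$, whence $G_i\le0$.

Some $G_i$ is thus negative on a closed ball $D'\subset D$. By \eqref{eq:sandwich}, $h_i^\eps\to-\infty$ uniformly on $D'$. But the measures $\exp(h_i^\eps)\,dx$ converge vaguely on $D$ to $|\Ball(0,1)|\,\mu_i$. So $\mu_i$ gives no mass to the interior of $D'$, which contradicts full support.

\medskip\noindent{\bf Step 5: Conclusion.}
By Step 4, \eqref{eq:sandwich} and \eqref{eq:C1}, we have $h_i^\eps\le C$ and $h_i^{4\eps}\ge-C$ on $D$. Passing to the limit, $\mu_i$ has a density $e^{f_i}$ on $D$ with $f_i$ bounded. For almost all $(x,y)\in D\times\Ball(0,\delta)$,
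\[
f_1(x)=f_3(u)+f_4(v)-f_2(y)+\log|\det d\Phi(x,y)| .
\]
Integrate against $\omega(y)\,dy$ and change variables as in Step 3. This shows that $f_1$ agrees almost everywhere with a smooth function, and Theorem \ref{thm:reg} is proved. \qed

\section{Proofs for the Matsumoto--Yor map}

\subsection{Two lemmas which serve for both maps}
Consider a solution for $F_0$ or $F$. If $I$ and $J$ are connected components of $S_1$ and $S_2$, then the image of $I\times J$ is a product $K(I,J)\times K'(I,J)$ of components of $S_3$ and $S_4$.

A homeomorphism of $E_+$ which sends one support into another sends each component onto a component. Indeed the image is closed, and it is open in the second support because the dimensions agree. By Proposition \ref{prop:maps}, it follows that $K'(I,J)$ is injective in $I$. In the case of $F$, it also follows that $K(I,J)$ is injective in $J$.

\begin{lemma}\label{lem:connected}
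Fix one of the maps $F_0$, $F$. Suppose that, for every solution, $K(I,J)$ is injective in each argument. Then the supports of every solution are connected.
\end{lemma}

\begin{proof}
For $F_0$, put $A=x^{-1}=u+v$ and $B=x+y=u^{-1}$. Fix $x_0\in S_1$. For both maps and all $t>0$, the bounded function $\exp(-t\langle x_0^{-1},B\rangle-t\langle x_0,A\rangle)$ factorizes in $(x,y)$ as well as in $(u,v)$. Reweighting by it produces a solution with the same supports. The function $\langle x_0^{-1},x\rangle+\langle x_0,x^{-1}\rangle$ is proper on $E_+$ and attains its minimum only at $x_0$. Taking $t$ large, we may therefore assume that some component $I_0$ has $\mu_1(I_0)>\frac12$.

For a component $K$ of $S_3$,
\[
\mu_3(K)=\sum_{K(I,J)=K}\mu_1(I)\mu_2(J)\le\mu_1(I_0),
\]
because each $J$ occurs at most once in the sum. Equality requires $K(I_0,J)=K$ for all $J$. As the map is an involution, $(U,V)$ is also a solution, and the same bound gives $\mu_1(I_0)\le\max_K\mu_3(K)$. So equality holds for some $K$. By injectivity in $J$, the set $S_2$ is connected.

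Applying this to $(U,V)$ shows that $S_4$ is connected. Then $S_1$ is connected, since $K'$ is injective in $I$. The same holds for $S_3$.
\end{proof}

The logarithms of the densities will satisfy the equation
\begin{equation}\label{eq:FE}
f_1(x)+f_2(y)=f_3(u)+f_4(v).
\end{equation}
Call a map \emph{rigid} if, for smooth functions satisfying \eqref{eq:FE}, all four are constant as soon as $f_1$ or $f_3$ is constant.

\begin{lemma}\label{lem:product}
For a finite product of rigid elliptic maps on connected manifolds, every smooth quadruple satisfying \eqref{eq:FE} is a sum of such quadruples for the factors.
\end{lemma}

\begin{proof}
Freeze the variables $(x',y')$ of all factors but the first, and let $(u',v')$ be their image. We obtain a quadruple which satisfies \eqref{eq:FE} for the first factor. By rigidity, its class modulo constants is determined by $x'$, and it is also determined by $u'$. Since $(x',u')$ are local coordinates, this class is locally constant, hence constant. After subtracting a representative, the four functions no longer depend on the first factor. We conclude by induction.
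\end{proof}

\subsection{Proof of Theorem \ref{thm:MY}}
Let $(X,Y)$ be a solution for $F_0$. Theorem \ref{thm:reg} applies by Proposition \ref{prop:maps}.

\medskip\noindent{\bf Step 1: The supports are affine.}
By \eqref{eq:dF0} and \eqref{eq:blocks}, $T_xS_1=T_yS_2$ for all $(x,y)\in S_1\times S_2$. So these spaces are equal to a fixed subspace $W$. Likewise all tangent spaces of $S_3$ and $S_4$ are equal to a fixed $W'$, and
\begin{equation}\label{eq:WW}
\Prm(x)W'=W\quad(x\in S_1),\qquad \Prm(u^{-1})W'=W\quad(u\in S_3).
\end{equation}
Thus $S_3^{-1}$ also has tangent space $W$ everywhere. The components of $S_1$, $S_2$ and $S_3^{-1}$ are then the intersections of $E_+$ with certain cosets of $W$. Since $u^{-1}=x+y$, the map $K(I,J)$ is addition in $E/W$, which is injective in each argument. By Lemma \ref{lem:connected}, the supports are connected.

\medskip\noindent{\bf Step 2: The space $W$ is a subalgebra.}
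Acting by $G$, assume that $e\in S_1$. Then \eqref{eq:WW} gives $W'=W$, and $\Prm(x)W=W$ for $x\in(e+W)\cap E_+$. Differentiating at $e$ yields $W\cdot W\subset W$.

Let $(w_i)$ be a basis of $W$, and let $c$ be the sum of the spectral idempotents of $\sum w_i^2$ with non-zero eigenvalue. It is a polynomial without constant term in $\sum w_i^2$, so $c\in W$. Moreover
\[
\sum_i\langle\Lrm(e-c)w_i,w_i\rangle=\Big\langle e-c,\sum_iw_i^2\Big\rangle=0 .
\]
As $\Lrm(e-c)\ge0$, we get $c\cdot w_i=w_i$. So $c$ is the unit of $W$, and $S_1=e-c+W_+$.

Let $y\in S_2$. By \eqref{eq:WW}, $\Prm(e+y+tc)c\in W$ for small $t$. The derivative at $t=0$ is $2(e+y)\cdot c$, so $y\cdot c\in W$. Hence the component of $y$ in $E(c,\frac12)$ vanishes, and its component in $E(c,1)$ belongs to $W$. We conclude that $S_2=y_0+W_+$, with $y_0$ in the open cone of $E(c,0)$.

\medskip\noindent{\bf Step 3: The densities.}
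The map $F_0$ acts separately on $E(c,0)$ and on each simple ideal $W_j$ of $W$. On a simple algebra of dimension $d$ and rank $r$, it preserves $\mu\otimes\mu$. Indeed the Jacobian of $(x,y)\mapsto(u,u+v)=((x+y)^{-1},x^{-1})$ is $(\det u/\det x)^{2d/r}$, and $\det v\det x=\det u\det y$. So the logarithms of the four densities, taken with respect to the invariant measure of $W_+$, are smooth and satisfy \eqref{eq:FE}.

By the theorem of \cite[Section 4]{Ko17}, the continuous quadruples which satisfy \eqref{eq:FE} for $F_0$ on a simple algebra are, up to constants,
\begin{align*}
f_1(x)&=-\lambda\log\det x-\langle a,x\rangle-\langle b,x^{-1}\rangle,& f_2(y)&=\lambda\log\det y-\langle a,y\rangle,\\
f_3(u)&=-\lambda\log\det u-\langle b,u\rangle-\langle a,u^{-1}\rangle,& f_4(v)&=\lambda\log\det v-\langle b,v\rangle,
\end{align*}
where $\lambda\in\R$ and $a,b$ belong to the algebra. In particular $F_0$ is rigid on each $W_j$. By Lemma \ref{lem:product}, the densities are products over $j$ of densities of this form. The integrability of $e^{f_2}$ and $e^{f_4}$ forces $a$ and $b$ to lie in the open cone, and $\lambda>d/r-1$.

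This proves necessity. Conversely, the displayed quadruples satisfy \eqref{eq:FE} and $\mu\otimes\mu$ is preserved, so the laws in the statement are solutions. \qed

\section{Proofs for the collision map}

The proof of Theorem \ref{thm:YB} has three parts.
\begin{itemize}
\item Subsection \ref{sub:support} attaches an admissible pair to each component of $S_1\times S_2$.
\item Subsection \ref{sub:model} describes $F$ on such a component, and shows that there is only one.
\item Subsection \ref{sub:densities} determines the densities.
\end{itemize}

For $n\in E$, write $(n^2)^{1/2}=\sum_\nu\nu e_\nu$, with distinct $\nu\ge0$ and orthogonal idempotents $e_\nu$ of sum $e$. Put $E_\nu=E(e_\nu,1)$ and $M_{i,\nu}=(m_i^2+\nu^2)^{1/2}$. The $E_\nu$ are subalgebras whose pairwise products vanish. With $C_i=(m_i^2e+n^2)^{1/2}$, the Peirce decomposition of $n$ shows that
\begin{equation}\label{eq:kernel}
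\ker\Lrm(n)\subset\bigoplus_\nu E_\nu,\qquad \Lrm(n^2)=\nu^2\ \text{ and }\ \Lrm(C_i)=M_{i,\nu}\ \text{ on }E_\nu .
\end{equation}

\subsection{The shape of the supports}\label{sub:support}
We use the \emph{momenta}
\[
q_1=m_1\sh x,\qquad q_2=m_2\sh y,\qquad q_3=m_1\sh u,\qquad q_4=m_2\sh v
\]
as global coordinates. By \eqref{eq:conserved}, $q_1+q_2=q_3+q_4$.

\begin{proposition}\label{prop:support}
Consider a solution for $F$, and components $I_i$ of $S_i$ such that $F(I_1\times I_2)=I_3\times I_4$. After acting by an element of $G$, there is an admissible pair $(W,n)$ such that, in momentum coordinates,
\[
I_1=I_4=n+W,\qquad I_2=I_3=-n+W .
\]
\end{proposition}

\begin{proof}
Let $N_i\subset E$ be the set of momenta of $I_i$. By Theorem \ref{thm:reg}, it is a closed connected submanifold of dimension $k$.

\medskip\noindent{\bf Step 1: The map $p$ has rank $k$ on $I_1\times I_2$.}
On $E_+\times E_+$ the map $p$ is equivariant, hence a submersion. Its fiber over $e$ is $\{q_1+q_2=0\}$, and on this fiber $q_3=-q_1$ and $q_4=-q_2$. At a point of the fiber, \eqref{eq:R} gives
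\[
\partial_{q_1}q_3=(I+\Prm(x))\,\Prm(x^{-1})R\,(I+\Prm(x^{-1}))^{-1}=R .
\]
Since $dq_3=dq_2$ whenever $dq_1+dq_2=0$, it follows that
\begin{equation}\label{eq:dq}
dq_3=dq_2+R(dq_1+dq_2),\qquad dq_4=dq_1-R(dq_1+dq_2).
\end{equation}
Suppose that the point belongs to $I_1\times I_2$, and let $T_i$ be the corresponding tangent space of $N_i$. In momentum coordinates $\Gamma$ is still $R^2$, because $R$ commutes with $\Prm(x)$. So $T_1$ is stable under $R^2$, and therefore under its positive square root $R$. By \eqref{eq:blocks} and \eqref{eq:dq}, $(I+R)T_2=T_3=RT_1=T_1$. Hence $T_2=T_1$.

The kernel of $dp$ on $T_1\times T_2$ thus has dimension $k$, and its rank is $k$. Any point of $I_1\times I_2$ can be brought to the fiber by acting with $G$ on the solution, so the rank is $k$ everywhere.

\medskip\noindent{\bf Step 2: Symmetries of the supports.}
Act by $G$ so that $p$ takes the value $e$ on $I_1\times I_2$. By the constant rank theorem, $N_1\cap(-N_2)$ is a non-empty $k$-dimensional manifold. It is open and closed in both $N_1$ and $-N_2$, so $N_2=-N_1$. Then $N_3\supset-N_1$ and $N_4\supset N_1$, and these inclusions are equalities for the same reason. Write $N=N_1$, so that
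\[
N_1=N_4=N,\qquad N_2=N_3=-N .
\]
In particular $s_eI_1=I_3$ and $s_eI_2=I_4$. By equivariance, the same holds with $s_{p'}$ in place of $s_e$, for every $p'\in p(I_1\times I_2)$. Hence $\Prm(p')=s_{p'}s_e$ preserves $I_1$ and $I_2$.

Let $H$ be the image of $dp$ at a point of $I_1\times I_2$ where $p=e$, so that $\dim H=k$. Differentiating in $p'$ shows that, for $h\in H$, the vector field $x\mapsto h\cdot x$ is tangent to $I_1$ and $I_2$. As these submanifolds are closed, they are preserved by $\exp(t\Lrm(h))$.

\medskip\noindent{\bf Step 3: The manifold $N$ is affine.}
Fix $q\in N$ and put $T=T_qN$. Near $q$, write $N$ as the set of points $q+w+\varphi(w)$, $w\in T$. Here $\varphi(w)=Q(w,w)+O(|w|^3)$ takes values in $T^\perp$, and $Q$ is symmetric and bilinear. Near $-q$, the set $-N$ consists of the points $-q+w-\varphi(-w)$.

Let $q_1\in N$ and $q_2\in-N$ both have parameter $tw$. By \eqref{eq:dq}, the parameters of $q_3\in-N$ and $q_4\in N$ are $t(w+2Rw)$ and $t(w-2Rw)$, up to $O(t^2)$. At order $t^2$, the component in $T^\perp$ of $q_1+q_2=q_3+q_4$ reads
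\[
0=Q(w-2Rw,w-2Rw)-Q(w+2Rw,w+2Rw)=-8\,Q(w,Rw).
\]
Polarizing, we get $(\rho+\rho')Q(w,w')=0$ for eigenvectors $w,w'\in T$ of $R$ with eigenvalues $\rho,\rho'$. These eigenvalues are positive, so $Q=0$. The second fundamental form of $N$ vanishes everywhere. Hence $N=n+W$ for a linear subspace $W$, and we choose $n\perp W$.

\medskip\noindent{\bf Step 4: The pair $(W,n)$ is admissible.}
If $x$ has momentum $q$, then $m_1x^{\pm1}=(m_1^2e+q^2)^{1/2}\pm q$. The momentum of $\exp(t\Lrm(h))x$ is therefore
\[
\sinh(t\Lrm(h))\,(m_1^2e+q^2)^{1/2}+\cosh(t\Lrm(h))\,q .
\]
By Step 2 it lies in $n+W$ for all $q\in n+W$ and $h\in H$. A similar statement holds for $y$. The terms of order $t$ at $q=n$, and those of order $t^2$ at every $q$, give
\[
\Lrm(C_1)H=\Lrm(C_2)H=W,\qquad \Lrm(h)^2n\in W,\qquad \Lrm(h)^2W\subset W .
\]
For the equalities we used that $\Lrm(C_i)$ is invertible and $\dim H=\dim W$.

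Since $n\perp W$, we have $\|h\cdot n\|^2=\langle\Lrm(h)^2n,n\rangle=0$. So $H\subset\bigoplus E_\nu$ by \eqref{eq:kernel}. The space $H$ is stable under $\Lrm(C_1)^{-1}\Lrm(C_2)$, which acts on the $E_\nu$ by the scalars $M_{2,\nu}/M_{1,\nu}$. These are distinct because $m_1\ne m_2$. Hence $H=\bigoplus(H\cap E_\nu)$. It follows that $W=H$, that $n\cdot W=\{0\}$, and that $n^2\cdot W\subset W$.

We now know that $w\cdot(w\cdot w')\in W$ for $w,w'\in W$. In particular $w^3\in W$, and polarization gives $2w\cdot(w\cdot w')+w^2\cdot w'\in W$. Thus $w^2\cdot w'\in W$. A second polarization yields $W\cdot(W\cdot W)\subset W$.
\end{proof}

\subsection{The collision attached to an admissible pair}\label{sub:model}
Let $(W,n)$ be any admissible pair. By \eqref{eq:kernel}, $W$ is the direct sum of the spaces $W\cap E_\nu$.

If $w\in W$, then all odd powers of $w$ belong to $W$. So $W$ is stable under odd functional calculus, and $\Sigma=\exp W=\sh^{-1}(W)$. Even powers of $w$ multiply $W$ into itself, because $w^{2j}=w\cdot w^{2j-1}$. For $h\in W$, the image under $\sh$ of the vector field $h\cdot\sigma$ is $h\cdot\ch\sigma$, which thus lies in $W$ when $\sigma\in\Sigma$.

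Consequently $\Sigma$ is preserved by the group $G_W$ generated by $\exp\Lrm(W)=\Prm(\Sigma)$, and by every $s_p$ with $p\in\Sigma$. The group $G_W$ is transitive on $\Sigma$, since $\exp(\Lrm(h))e=\exp h$. It is stable under adjoints, it fixes $n$, and it preserves each $E_\nu$. The maps
\begin{align*}
j_1(\sigma)&=(C_1\cdot\sigma+n)/m_1,& j_2(\sigma)&=(C_2\cdot\sigma-n)/m_2,\\
j_3(\sigma)&=(C_1\cdot\sigma-n)/m_1,& j_4(\sigma)&=(C_2\cdot\sigma+n)/m_2
\end{align*}
defined on $\Sigma$ therefore commute with $G_W$. Checking at $\sigma=e$, we see that they take values in $E_+$ and that
\begin{equation}\label{eq:jinv}
j_1(\sigma)^{-1}=j_3(\sigma^{-1}),\qquad j_2(\sigma)^{-1}=j_4(\sigma^{-1}).
\end{equation}
The momentum of $j_1(\sigma)$ is $n+C_1\cdot\sh\sigma$, and similarly for the others. So $j_i$ is a diffeomorphism from $\Sigma$ onto the set $I_i$ described in Proposition \ref{prop:support}.

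Consider non-zero elements $t_l=c_l^+-c_l^-\in W\cap E_{\nu_l}$, where the $c_l^\pm$ are pairwise orthogonal idempotents, some of which may vanish. A \emph{flat} is a set of the form
\[
\Big\{g\exp\Big(\sum_l\theta_lt_l\Big)\ ;\ \theta_l\in\R\Big\},\qquad g\in G_W,
\]
and the $\theta_l$ are its coordinates. Every $w\in W$ lies in the span of such a family $(t_l)$, obtained by applying odd polynomials to the components of $w$ in the $E_\nu$. So the flats with $g=I$ cover $\Sigma$, and any two points of $\Sigma$ lie on a common flat.

\begin{lemma}\label{lem:reduced}
There is a smooth involution $\widehat F$ of $\Sigma\times\Sigma$ such that
\[
F\circ(j_1\times j_2)=(j_3\times j_4)\circ\widehat F .
\]
It preserves $\mu_\Sigma\otimes\mu_\Sigma$. On pairs of points of a flat, in the variables $e^{\theta_l}$, it is the product of the scalar collisions \eqref{eq:scalar} with masses $M_{1,\nu_l}>M_{2,\nu_l}$.
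\end{lemma}

\begin{proof}
By \eqref{eq:jinv}, the pair $(j_1\sigma,j_2\tau)$ has
\begin{equation}\label{eq:ABhat}
A=C_1\cdot\sigma^{-1}+C_2\cdot\tau^{-1},\qquad B=C_1\cdot\sigma+C_2\cdot\tau .
\end{equation}
So the map $\hat p(\sigma,\tau)=p(j_1\sigma,j_2\tau)$ commutes with $G_W$ and with inversion.

Let $\sigma,\tau$ have coordinates $\theta,\theta'$ on a flat with $g=I$. Then $A$ and $B$ are simultaneously diagonal. Their eigenvalues on $c_l^+$ are
\[
A_l=M_{1,\nu_l}e^{-\theta_l}+M_{2,\nu_l}e^{-\theta'_l},\qquad B_l=M_{1,\nu_l}e^{\theta_l}+M_{2,\nu_l}e^{\theta'_l}.
\]
On $c_l^-$ these two values are exchanged, and on the remaining idempotents $A$ and $B$ agree. Hence $\hat p=\exp(\frac12\sum_l\log(B_l/A_l)\,t_l)$ lies on the flat. By \eqref{eq:jinv}, $s_{\hat p}j_1=j_3s_{\hat p}$ and $s_{\hat p}j_2=j_4s_{\hat p}$. So $\widehat F(\sigma,\tau)=(s_{\hat p}\sigma,s_{\hat p}\tau)$ has the stated description, and it is an involution.

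The map $\hat p:\Sigma\times\Sigma\to\Sigma$ is a submersion, by equivariance. We can thus write $\mu_\Sigma\otimes\mu_\Sigma=\int\omega_p\,\mu_\Sigma(dp)$, where $\omega_p$ is the smooth measure on $\hat p^{-1}(p)$ given by the quotient of the two volume densities. For fixed $p$, the map $s_p$ preserves both volumes, commutes with $\hat p$ and fixes $p$. Hence $s_p\times s_p$ preserves $\omega_p$. As $\widehat F=s_p\times s_p$ on $\hat p^{-1}(p)$, it preserves $\mu_\Sigma\otimes\mu_\Sigma$.
\end{proof}

\begin{lemma}\label{lem:one}
The supports of every solution for $F$ are connected.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:connected} and the remarks before it, we only need $K(I,J)$ to be injective in $I$. Take components $I_i=j_i(\Sigma)$ as in Proposition \ref{prop:support}, and let $y=j_2(e)$. It suffices to show that, for $x\in E_+$, the condition $u(x,y)\in I_3$ implies $x\in I_1$.

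Write $u=j_3(\sigma')$ with $\sigma'=\exp(\sum\theta_lt_l)$. By \eqref{eq:rational} and \eqref{eq:jinv}, both $C_1\cdot\sigma'-C_2$ and $C_1\cdot\sigma'^{-1}-C_2$ belong to $E_+$. So $e^{\theta_l}$ lies strictly between $M_{2,\nu_l}/M_{1,\nu_l}$ and its inverse. This interval is the range of $x\mapsto u(x,1)$ for the scalar collision with these masses. By Lemma \ref{lem:reduced}, $u=u(j_1\sigma,y)$ for some $\sigma$ on the same flat. By \eqref{eq:rational}, $u$ and $y$ determine $B$, and hence $x$. So $x=j_1\sigma\in I_1$.
\end{proof}

\subsection{The densities}\label{sub:densities}
We now solve \eqref{eq:FE} for $\widehat F$, first on flats and then on $\Sigma$.

\begin{lemma}\label{lem:flat}
Let smooth functions $f_1,\dots,f_4$ on $\Sigma$ satisfy \eqref{eq:FE} for $\widehat F$. On each flat, up to additive constants,
\begin{align*}
f_1&=\textstyle\sum_l\big(\lambda_l\theta_l+M_{1,\nu_l}\psi_l(\theta_l)\big),& f_2&=\textstyle\sum_l\big(-\lambda_l\theta_l+M_{2,\nu_l}\psi_l(\theta_l)\big),\\
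f_3&=\textstyle\sum_l\big(-\lambda_l\theta_l+M_{1,\nu_l}\psi_l(\theta_l)\big),& f_4&=\textstyle\sum_l\big(\lambda_l\theta_l+M_{2,\nu_l}\psi_l(\theta_l)\big),
\end{align*}
where $\lambda_l\in\R$ and each $\psi_l$ is a linear combination of $\sinh$ and $\cosh$.
\end{lemma}

\begin{proof}
For one scalar collision, these formulas give a three-dimensional space of quadruples modulo constants, by \eqref{eq:conserved} and the relation $u/v=y/x$. There are no others, by Bol's bound on the rank of a planar $4$-web \cite{BB38}. We recall its proof.

Call $\pi_1,\dots,\pi_4$ the functions $x,y,u,v$. Their differentials are pairwise independent. Differentiating \eqref{eq:FE} $j$ times expresses $\sum_i\pm f_i^{(j)}(\pi_i)(d\pi_i)^j$ linearly in terms of the derivatives of orders $1,\dots,j-1$. For $j\le3$, the four binary forms $(d\pi_i)^j$ span a space of dimension $j+1$. The case $j=3$ shows that the eight functions $f_i'(\pi_i),f_i''(\pi_i)$ solve a linear differential system along every path. They are thus determined by their values at one point. The cases $j=1,2$ impose $2+3$ independent relations on these values, which leaves dimension at most $3$.

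Scalar collisions are therefore rigid, and Lemmas \ref{lem:product} and \ref{lem:reduced} finish the proof.
\end{proof}

\begin{lemma}\label{lem:character}
For a smooth function $\ell$ on $\Sigma$, the following are equivalent.
\begin{enumerate}
\item On every flat, $\ell$ is an affine function of the coordinates.
\item For each $g\in G_W$, the function $\ell\circ g-\ell$ is constant.
\item There is $z\in Z_W$ such that $\ell(\sigma)=\ell(e)+\langle z,\log\sigma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) gives $\ell(s_p\sigma)=2\ell(p)-\ell(\sigma)$. Since $\Prm(p)=s_ps_e$, it implies (2). Under (2), the function $t\mapsto\ell(\exp tw)$ is affine, so $\ell(\exp w)=\ell(e)+\langle z,w\rangle$ for some $z\in W$. This formula and (2) together imply (1).

It remains to see for which $z\in W$ the function $\langle z,\log\sigma\rangle$ satisfies (2). Let $J_w=\Lrm(w^2)-\Lrm(w)^2$, which acts on the Peirce space $E_{ij}$ of $w$ as $(w_i-w_j)^2/4$. By the formula for the differential of $\exp$, the derivative of $\langle z,\log\sigma\rangle$ along $h\cdot\sigma$ at $\sigma=\exp w$ is
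\[
\langle\chi(J_w)z,h\rangle,\qquad\chi(t)=\sqrt t\coth\sqrt t .
\]
Condition (2) means that this does not depend on $w$, for every $h\in W$. It holds if $J_wz=0$ for all $w\in W$, that is, if $z\in Z_W$. For the converse, take $h=z$ and use that $\chi(t)>\chi(0)$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YB}]
{\bf Step 1: The listed laws are solutions.}
Let $f_1,f_2$ be the exponents in \eqref{eq:densities}, and let $f_3,f_4$ be the same functions with $z$ replaced by $-z$. They satisfy \eqref{eq:FE} for $\widehat F$. For the terms in $a$ and $b$, this follows from \eqref{eq:conserved} and \eqref{eq:ABhat}. For $\ell=\langle z,\log\sigma\rangle$, it follows from the identity $\ell\circ s_p=2\ell(p)-\ell$ of Lemma \ref{lem:character}. Since $\widehat F$ preserves $\mu_\Sigma\otimes\mu_\Sigma$, we obtain a solution, and $(U,V)$ has the announced law.

\medskip\noindent{\bf Step 2: Reduction to one function.}
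Conversely, take any solution. By Proposition \ref{prop:support} and Lemma \ref{lem:one}, after acting by $G$ we have $S_i=j_i(\Sigma)$ for an admissible pair. Pull the four laws back to $\Sigma$. By Theorem \ref{thm:reg} and Lemma \ref{lem:reduced}, they have densities $e^{f_i}$, where the $f_i$ are smooth and satisfy \eqref{eq:FE} for $\widehat F$.

By Lemma \ref{lem:flat}, the function $\frac12(f_1-f_3)$ satisfies the conditions of Lemma \ref{lem:character}. Put $f=\frac12(f_1+f_3)$. Let $\mathcal V$ be the space of functions on $\Sigma$ of the form $\langle a,\sigma\rangle+\langle b,\sigma^{-1}\rangle+\text{const}$. It is finite-dimensional, and stable under $G_W$ and $s_e$. For $\sigma=\exp(\sum\theta_lt_l)$, Lemma \ref{lem:flat} gives
\[
f(\sigma)-f(\sigma^{-1})=2\sum_ldf_e(t_l)\sinh\theta_l=df_e(\sigma-\sigma^{-1}).
\]
Hence $f-f\circ s_e\in\mathcal V$. The same applies to $f\circ g$ for $g\in G_W$, so $f-f\circ s_p\in\mathcal V$ for all $p\in\Sigma$. Composing symmetries, we get
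\begin{equation}\label{eq:cocycle}
f\circ g-f\in\mathcal V,\qquad g\in G_W .
\end{equation}

\medskip\noindent{\bf Step 3: The cocycle \eqref{eq:cocycle} is trivial modulo constants.}
Let $\mathfrak g$ be the Lie algebra generated by $\Lrm(W)$. It acts on functions by $(Df)(\sigma)=-df_\sigma(D\sigma)$. By \eqref{eq:cocycle}, the map $D\mapsto Df$ defines a $1$-cocycle with values in $\mathcal V/\R$. We use the following theorem \cite[Theorem 10]{HS53}: a finite-dimensional semisimple module without non-zero invariants, over a real reductive Lie algebra, has vanishing cohomology.

Its hypotheses hold here. The algebra $\mathfrak g$ is stable under adjoints, hence reductive. For the same reason the module $E\times E$, with action $D(a,b)=(-D^*a,Db)$, is semisimple. So is its quotient $\mathcal V/\R$. An invariant of this quotient lifts to an invariant pair $(a,b)$. Such a pair defines a constant function, because $G_W$ is transitive on $\Sigma$.

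There is thus $f_0\in\mathcal V$ such that $D(f-f_0)$ is constant for each $D\in\mathfrak g$. In other words, $f-f_0$ satisfies condition (2) of Lemma \ref{lem:character}.

\medskip\noindent{\bf Step 4: Conclusion.}
By Steps 2 and 3, $f_1-\langle z,\log\sigma\rangle\in\mathcal V$ for some $z\in Z_W$. As $\Lrm(C_1)$ is invertible, $f_1$ is, up to a constant, the first exponent in \eqref{eq:densities} for some $a,b\in E$. Subtract the quadruple of Step 1 with these parameters. The difference satisfies \eqref{eq:FE}, and its first function is constant. By Lemma \ref{lem:flat}, the other three are constant on every flat, hence on $\Sigma$. So $f_2$ is the second exponent in \eqref{eq:densities}, up to a constant.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
In Theorem \ref{thm:MY}, the variable $X$ is carried by the affine space $g(e+W)$. The hypothesis of (1) thus forces $W=E$. As $g$ only changes the parameters $a$ and $b$, point (1) follows.

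In Theorem \ref{thm:YB}, the variable $g^{-1}X-g^*X^{-1}$ is carried by a coset of $W$. The hypothesis of (2) thus forces $W=E$. Then $n=n\cdot e=0$, $C_i=m_ie$ and $\Sigma=E_+$, and $\mu_\Sigma$ is proportional to $\mu$. An element $z\in Z_E$ is killed by every $J_w$, so it is diagonal in every Jordan frame. Hence $\Lrm(z)$ commutes with all the $\Lrm(w)$, and its eigenspaces are ideals. As $E$ is simple, $z=\lambda e$ and $\langle z,\log x\rangle=\lambda\log\det x$.

It remains to check that $a,b\in E_+$. By the Cauchy--Schwarz inequality, the geometric mean of the two functions \eqref{eq:densities} is integrable. It equals
\[
\exp\big(-m\langle a,x\rangle-m\langle b,x^{-1}\rangle\big),\qquad m=\tfrac12(m_1+m_2).
\]
Suppose that $a$ has an eigenvalue $a_0\le0$, with spectral idempotent $c$. For $t\ge1$, put $g_t=\Prm(tc+e-c)$. Then $g_ta=a+(t^2-1)a_0c$ and $\|g_t^{-1}\|\le1$. So, for a closed ball $D\subset E_+$, the function above is bounded below on $\bigcup_{t\ge1}g_tD$ by a positive constant. This union has infinite measure, because $\mu$ is invariant and $\det(g_tx)\to\infty$ uniformly on $D$. This contradiction shows that $a\in E_+$. Inversion gives the same conclusion for $b$. \qed

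\end{document}
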